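\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ints}{{\mathcal O}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Np}{N\pp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Periods and primes of bad reduction]
      {Periods of rational points and the number of primes of bad reduction}
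\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P35. Secondary: 37P15, 11N36}
\keywords{periodic point, good reduction, polynomial cycle, sieve}

\begin{document}

\newcounter{bean}

\begin{abstract}
Fix a number field $K$ and a dimension $k$. Let $B(s)$ be the largest
period of a $K$-rational point under an endomorphism of $\PP^k$, of any
degree, having at most $s$ primes of bad reduction. Work of Morton and
Silverman, Pezda, Fakhruddin, and Hutz bounds $B(s)$ but leaves its
rate of growth undetermined. For every $k\geq 2$, we prove that $B(s)$
is asymptotic to a constant times $(s\log s)^k(\log\log s)^{k^2}$. For
$k=1$, we prove that $B(s)$ lies between constant multiples of
$s\log s$ and $s\log s\log\log s$.
\end{abstract}

\maketitle

Let $K$ be a number field, let $k\geq 1$, and let
$f:\PP^k\rightarrow\PP^k$ be a morphism over $K$ of degree at least
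two. A point $x\in\PP^k(K)$ has {\em period} $n$ if $n$ is the least
positive integer for which the iterate $f^n$ fixes $x$. Morton and
Silverman \cite{MS1} conjectured that $n$ is bounded in terms of $k$,
$[K:\QQ]$, and $\deg f$.

When the degree is unrestricted, every period can be obtained by
interpolation. However, interpolation introduces denominators, and
hence primes of bad reduction (see Section~\ref{sect:cycles}). Morton
and Silverman showed that this cannot be avoided. If $k=1$ and $f$ has
bad reduction at $s$ primes, then by Corollary~B of \cite{MS1},
\begin{equation}
\label{eq:MS}
n\leq \bigl(12(s+2)\log(5(s+2))\bigr)^{4[K:\QQ]},
\end{equation}
whatever the degree of $f$ may be. Other bounds that do not involve the
degree were found in dimension one by Narkiewicz \cite{Nar}, Pezda
\cite{Pez1}, Zieve \cite{Zie}, Canci \cite{Can}, and Canci and Paladino
\cite{CP}, and in higher dimension by Pezda \cite{Pez2}, Fakhruddin
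\cite{Fak}, and Hutz \cite{Hut}. For polynomials in one variable of a
{\em fixed} degree, Benedetto \cite{Ben} proved a bound of the form
$O(s\log s)$.

These results raise the problem of finding the best possible form of
\eqref{eq:MS}. Accordingly, we write $B(s)=B_{K,k}(s)$ for the largest
period of a point of $\PP^k(K)$ under a morphism, of any degree at
least two, with at most $s$ primes of bad reduction.

The standard way to bound $B(s)$ is to reduce modulo a good prime, say
of norm $P$. Apart from a power of the residue characteristic, the
period is then a product $mr$, where $m$ is the period of the reduced
point and $r$ is the order of a matrix in $\GL_k(\FF_P)$. Each factor
can be about as large as $P^k$, and the first good prime can have norm
about $s\log s$. Thus, a single prime gives nothing better than
$(s\log s)^{2k}$. In the other direction, the cycle
$1\mapsto 2\mapsto\cdots\mapsto n\mapsto 1$ can be interpolated using
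only the primes below $n$ as denominators. This gives periods of size
$s\log s$ when $k=1$, and it suggests $(s\log s)^k$ in general.

Our main result solves the problem in every dimension greater than one.
The correct exponent is $k$, but $B(s)$ is larger than $(s\log s)^k$ by
an unbounded factor.

\begin{thmA}
Let $K$ be a number field and let $k\geq 2$. There is a constant
$c=c(K,k)>0$ such that
$$B(s)\sim c\,(s\log s)^k(\log\log s)^{k^2}
\qquad\text{as } s\rightarrow\infty .$$
\end{thmA}

The same formula gives the greatest length of a cycle of a polynomial
map $\ints_S^k\rightarrow\ints_S^k$, where $\ints_S$ is the ring of
$S$-integers and $S$ ranges over sets of $s$ primes. In
Remark~\ref{rem:const} we compute $c(\QQ,2)$.

In dimension one our result is less complete. We obtain the correct
exponent, namely $1$ in place of the $4[K:\QQ]$ of \eqref{eq:MS}, but
our upper and lower bounds differ by a factor of $\log\log s$.

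\begin{thmB}
Let $K$ be a number field and let $k=1$. There are constants
$c_1,c_2>0$, depending only on $K$, such that for all large $s$,
$$c_1\, s\log s\leq B(s)\leq c_2\, s\log s\log\log s .$$
\end{thmB}

Both theorems come from a statement about each period separately. Let
$\sigma(n)$ be the least number of bad primes of a morphism with a
point of period $n$ in $\PP^k(K)$, so that
$B(s)=\max\{n:\sigma(n)\leq s\}$. For $a\in(\ZZ/n\ZZ)^{\times}$, set
\begin{equation}
\label{eq:Rdef}
R_n(a)=\max_{k_1+\cdots+k_t\leq k}
\lcm\bigl(\gcd(n,a^{k_1}-1),\ldots,\gcd(n,a^{k_t}-1)\bigr),
\end{equation}
where $t$ and the $k_i$ are positive integers. Let
$H_n\subseteq(\ZZ/n\ZZ)^{\times}$ be the image of
$\Gal(K(\zeta_n)/K)$, where $\zeta_n$ is a primitive $n$-th root of
unity, and put
$$E(n)=\frac{1}{\#H_n}\sum_{a\in H_n}R_n(a)^{-1/k}.$$
For example, if $K=\QQ$, $k=1$, and $n$ is squarefree, then
$E(n)=\varphi(n)/n$, where $\varphi$ is Euler's function.

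\begin{thmC}
Let $K$ be a number field and let $k\geq 1$. As $n\rightarrow\infty$,
$$\sigma(n)\geq (1+o(1))\,E(n)\,\frac{k\,n^{1/k}}{\log n}.$$
If $k\geq 2$, then the two sides are asymptotically equal.
\end{thmC}

The local theory that we use is known, and the method of building a
global cycle out of local ones when $k\geq 2$ is due to Pezda
\cite{Pez3}. The new step is to use all primes of norm up to $n^{1/k}$
at once. The factor $r$ above must divide $n$, and so it is small
whenever the numbers $P-1,\ldots,P^k-1$ have little in common with $n$.
A sieve counts the primes for which this happens, uniformly in $n$.

Section~\ref{sect:back} fixes notation and states the results from
analytic number theory that we need. In Section~\ref{sect:cycles} we
decide which primes must be bad for a given period to occur.
Section~\ref{sect:lem} contains the sieve estimates, and the three
theorems are proved in Section~\ref{sect:pfs}.

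\section{Background on Prime Ideals and Sieves}
\label{sect:back}

We will use the Siegel--Walfisz theorem for $K$, Mertens' theorem for
arithmetic progressions, and the fundamental lemma of the sieve.
General references are \cite{FI,IK}.

\subsection{Notation}
The following symbols keep their meanings throughout.
\begin{tabbing}
\hspace{0.3in} \= \hspace{0.6in} \= \kill
\> $K$, $k$ \> a fixed number field and a fixed positive integer \\
\> $\pp$ \> a nonzero prime of the ring of integers $\ints_K$,
   of norm $\Np$ \\
\> $\ints_{\pp}$ \> the completion of $\ints_K$ at $\pp$ \\
\> $\ints_S$ \> the ring of $S$-integers, for a finite set $S$ of
   primes $\pp$ \\
\> $q$ \> a rational prime \\
\> $q_0$ \> a fixed integer exceeding $2k^2$ and every prime ramified
   in $K$.
\end{tabbing}
Implied constants may depend on $K$ and $k$.

\subsection{Norms in residue classes}
If $\pp\nmid m$, then $\Np \bmod m$ is the image of the Frobenius
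element at $\pp$, and hence it lies in $H_m$. If $m\mid n$, then
reduction maps $H_n$ onto $H_m$. Moreover, if $m_2$ is prime to $m_1$
and has no prime factor $q\leq q_0$, then
\begin{equation}
\label{eq:split}
H_{m_1m_2}=H_{m_1}\times(\ZZ/m_2\ZZ)^{\times}.
\end{equation}
Indeed, $K(\zeta_{m_1})$ is unramified over $\QQ$ at the primes
dividing $m_2$, so it meets $\QQ(\zeta_{m_2})$ only in $\QQ$.

The Siegel--Walfisz theorem for number fields \cite{Mit} (see also
\cite{Gol}) implies that for any fixed $A,A'>0$,
\begin{equation}
\label{eq:SW}
\#\{\pp:\Np<Y,\ \Np\equiv b \bmod m\}
=\frac{\Li(Y)}{\#H_m}+O_{A,A'}\Bigl(\frac{Y}{(\log Y)^{A'}}\Bigr),
\end{equation}
uniformly for $m\leq(\log Y)^A$ and $b\in H_m$.

\subsection{Residues of small order}
Let $\nu(q)$ be the number of elements of $\FF_q^{\times}$ of order at
most $k$, and put $g(q)=\nu(q)/(q-1)$. Then
$$\nu(q)=\sum_{j\leq k,\ j\mid q-1}\varphi(j)\leq k^2 ,$$
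so that $g(q)\leq\min\{1/2,\,2k^2/q\}$ for $q>q_0$. By Mertens' theorem
for the progressions $1 \bmod j$, the difference
$\sum_{q\leq y}\nu(q)/q-k\log\log y$ has a limit as
$y\rightarrow\infty$. Hence there is a constant $C_0>0$ with
\begin{equation}
\label{eq:mertens}
\prod_{q_0<q\leq y}(1-g(q))\sim\frac{C_0}{(\log y)^k}.
\end{equation}

For $w\geq q_0$, define
$$V(n,w)=\prod_{q\mid n,\ q>w}(1-g(q)),
\qquad V(n)=V(n,q_0).$$
The reciprocals of the prime factors of $n$ exceeding $\log n$ have sum
at most $1/\log\log n$. Together with \eqref{eq:mertens}, this gives
\begin{equation}
\label{eq:V}
\begin{gathered}
V(n,w)\ll(\log w)^k\,V(n),\\
V(n,\log n)=1+o(1),\qquad V(n)\gg(\log\log n)^{-k},
\end{gathered}
\end{equation}
where the second line holds as $n\rightarrow\infty$.

We call a residue $a$ prime to $n$ {\em $(n,w)$-clean} if its order
modulo $q$ exceeds $k$ for every prime $q\mid n$ with $q>w$. Suppose
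that $w\geq q_0$, that $m\mid n$ has no prime factor above $w$, and
that $b\in H_m$. Then by \eqref{eq:split},
\begin{equation}
\label{eq:clean}
\frac{\#\{a\in H_n: a\equiv b \bmod m,\ a\text{ is $(n,w)$-clean}\}}
{\#H_n}=\frac{V(n,w)}{\#H_m}.
\end{equation}

\subsection{The fundamental lemma}
Let $\calA$ be a finite set, and let $\calQ$ be a set of primes in
$(q_0,z]$. Suppose that a subset $\calA_q\subseteq\calA$ is given for
each $q\in\calQ$. For a product $d$ of distinct primes of $\calQ$, put
$\calA_d=\bigcap_{q\mid d}\calA_q$ (with $\calA_1=\calA$) and
$g(d)=\prod_{q\mid d}g(q)$. Given $W>0$, write
$\#\calA_d=g(d)W+e_d$. The fundamental lemma
(Corollary~6.10 of \cite{FI}) says that for all $u$ sufficiently large
in terms of $k$,
\begin{equation}
\label{eq:FL}
\#\Bigl(\calA\setminus\bigcup_{q\in\calQ}\calA_q\Bigr)
=\bigl(1+O(e^{-u})\bigr)W\prod_{q\in\calQ}(1-g(q))
+O\Bigl(\sum_{d\leq z^u}|e_d|\Bigr).
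\end{equation}
The implied constants depend only on $k$.

\section{Good Reduction and Cycles}
\label{sect:cycles}

We use the notion of good reduction from \cite{MS1,Hut}.

\begin{defin}
A morphism $f:\PP^k\rightarrow\PP^k$ over $K$ has {\em good reduction}
at $\pp$ if it can be given by forms over $\ints_{\pp}$ whose
reductions have no nontrivial common zero over an algebraic closure of
$\ints_K/\pp$. Otherwise $f$ has {\em bad reduction} at $\pp$.
\end{defin}

At a good prime, $f$ extends to an endomorphism of $\PP^k$ over
$\ints_{\pp}$. Our examples will come from polynomial maps.

\begin{defin}
Let $\ints$ be a domain. An {\em $n$-cycle} in $\ints^k$ is a family
$x=(x_i)_{i\in\ZZ/n\ZZ}$ of distinct points for which there is some
$F\in\ints[X_1,\ldots,X_k]^k$ with $F(x_i)=x_{i+1}$ for all $i$.
\end{defin}

For any family $x$ of $n$ distinct points, let
$A(x)\subseteq\ints^{n}$ be the image of $\ints[X_1,\ldots,X_k]$ under
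evaluation at these points. Let $\tau$ be the cyclic shift
$(c_i)\mapsto(c_{i+1})$ of $\ints^n$. Then $x$ is an $n$-cycle if and
only if $\tau A(x)\subseteq A(x)$.

Suppose that $x$ is an $n$-cycle in $\ints_S^k$ for
$F=(F_1,\ldots,F_k)$, and write $x_i=(x_{i,1},\ldots,x_{i,k})$. Choose
$D>\max\{n,\deg F\}$, and replace $F_j$ by
$$F_j+X_j^{D-n}\prod_{i}(X_j-x_{i,j}).$$
The new map has the same cycle, and its leading forms are
$X_1^D,\ldots,X_k^D$. It therefore extends to a morphism of $\PP^k$ of
degree $D\geq 2$ with good reduction outside $S$. Thus,
\begin{equation}
\label{eq:poly}
\text{if $\ints_S^k$ contains an $n$-cycle, then }\sigma(n)\leq\#S.
\end{equation}

The three lemmas of this section are variants of known results. We
include proofs because we need the necessary condition and the
sufficient condition to match. The first lemma is the tame case of the
local structure theorem in \cite{MS2,Zie,Pez2,Hut}, and its proof
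follows the method of Fakhruddin \cite{Fak}.

\begin{lemma}
\label{lem:necessary}
Suppose that $f$ has a point of period $n$ in $\PP^k(K)$ and has good
reduction at a prime $\pp\nmid n$ of norm $P$. Then
$n\leq(P+1)^kR_n(P)$.
\end{lemma}

\begin{proof}
Let $x$ be the point, and let $m$ be the period of its reduction
$\bar{x}$. Then $m\mid n$ and $m\leq\#\PP^k(\FF_P)\leq(P+1)^k$. Put
$r=n/m$. We must show that $r\leq R_n(P)$.

The $r$ distinct points $f^{mi}(x)$ all reduce to $\bar{x}$. Evaluation
at these points maps the local ring of $\PP^k_{\ints_{\pp}}$ at
$\bar{x}$ onto a subring $A$ of $\ints_{\pp}^r$. The ring $A$ is finite
over $\ints_{\pp}$ and local, with residue field $\FF_P$. If $\mm$ is
its maximal ideal, then $T=\mm/(\mm^2+\pp A)$ has dimension at most $k$
over $\FF_P$. Composition with $f^m$ induces the cyclic shift $\tau$ on
$A$. Since the affine coordinates separate our points, $\tau$ has order
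exactly $r$ on $A$.

We claim that $\tau$ also has order $r$ on $T$. Suppose that $\tau^j$
acts trivially on $T$. As $r$ is a unit in $\ints_{\pp}$, averaging
over the powers of $\tau^j$ lifts a basis of $T$ to elements of $\mm$
fixed by $\tau^j$. These elements generate the Artin local
$\FF_P$-algebra $A/\pp A$. By Nakayama's lemma they generate $A$ over
$\ints_{\pp}$, and so $\tau^j$ is the identity on $A$. This proves the
claim.

Because $r$ is prime to $P$, the space $T$ is a direct sum of
irreducible $\tau$-modules, of dimensions $k_1,\ldots,k_t$, say. The
order of $\tau$ on the $i$-th summand divides both $P^{k_i}-1$ and $n$.
Since $r$ is the least common multiple of these orders,
\eqref{eq:Rdef} gives $r\leq R_n(P)$.
\end{proof}

The remaining two lemmas follow Pezda \cite{Pez2,Pez3}.

\begin{lemma}
\label{lem:local}
Let $\pp\nmid n$ be a prime of norm $P$ such that $n\leq P^kR_n(P)$.
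Then $\ints_{\pp}^k$ contains an $n$-cycle.
\end{lemma}

\begin{proof}
Write $r=R_n(P)=\lcm(r_1,\ldots,r_t)$, where $r_i\mid P^{k_i}-1$ and
$k_1+\cdots+k_t\leq k$. The unramified extension of $\ints_{\pp}$ of
degree $k_i$ is free of rank $k_i$ and contains a primitive $r_i$-th
root of unity. Multiplication by these roots, together with the
identity on any remaining coordinates, gives a matrix
$M\in\GL_k(\ints_{\pp})$ and a vector $v\in\ints_{\pp}^k$ of period $r$
under $M$.

Put $m=n/r\leq P^k$. Choose $b_0,\ldots,b_{m-1}\in\ints_{\pp}^k$ that
are distinct modulo $\pp$, let $\pi$ be a uniformizer, and set
$$x_{i+mj}=b_i+\pi M^jv\qquad(0\leq i<m,\quad 0\leq j<r).$$
These $n$ points are distinct. For each $i$, choose a polynomial $h_i$
over $\ints_{\pp}$ that is congruent to $1$ at $b_i$ and to $0$ at the
other $b_{i'}$. As $e\rightarrow\infty$, the images of $h_i^{P^e}$ in
$\ints_{\pp}^n$ converge to the indicator function $\epsilon_i$ of the
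points congruent to $b_i$. Submodules of $\ints_{\pp}^n$ are closed, so
$\epsilon_i\in A(x)$.

Let $X\in A(x)^k$ be the vector of coordinate functions. Its shift is
$$\tau X=\sum_{i=0}^{m-2}\epsilon_i\,(X-b_i+b_{i+1})
+\epsilon_{m-1}\bigl(M(X-b_{m-1})+b_0\bigr),$$
which again lies in $A(x)^k$. Hence $x$ is an $n$-cycle.
\end{proof}

\begin{lemma}
\label{lem:patch}
Let $k\geq 2$, and let $S$ be a finite set of primes. Suppose that
$\ints_{\pp}^k$ contains an $n$-cycle for each $\pp\notin S$ with
$\Np<n$. Then $\ints_S^k$ contains an $n$-cycle.
\end{lemma}

\begin{proof}
We first check that cycles survive small perturbations. Let $x$ be an
$n$-cycle in $\ints_{\pp}^k$. Its points are distinct, so
$A(x)\supseteq\pp^e\ints_{\pp}^n$ for some $e$. If
$y\equiv x \bmod \pp^{e+1}$, then the coordinate functions of $y$
differ from those of $x$ by elements of $\pp A(x)$. Thus
$A(y)+\pp A(x)=A(x)$, and Nakayama's lemma gives $A(y)=A(x)$.

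Let $S_1$ be the finite set of primes $\pp\notin S$ with $\Np<n$, and
fix an $n$-cycle at each of them. We use the Chinese remainder theorem
to choose points $y_i\in\ints_K^k$ that approximate all these cycles to
the precision just described. We begin with the first coordinates,
which we take to be distinct. Let $S_2$ be the finite set of primes
outside $S\cup S_1$ that divide a difference of two first coordinates.
Every prime in $S_2$ has norm at least $n$. We may therefore require
the second coordinates to be pairwise distinct modulo each prime in
$S_2$. The other coordinates need only satisfy the congruences
at $S_1$.

Consider the algebra $A(y)\subseteq\ints_S^n$. Its completion at a
prime of $S_1$ is stable under $\tau$, by the first paragraph. At a
prime $\pp\notin S\cup S_1$, the points $y_i$ are distinct modulo
$\pp$, so the completion is all of $\ints_{\pp}^n$, by interpolation
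over the residue field and Nakayama's lemma. Membership in a submodule
of $\ints_S^n$ can be tested in the completions. Hence
$\tau A(y)\subseteq A(y)$, and $y$ is an $n$-cycle.
\end{proof}

\section{Some lemmas}
\label{sect:lem}

From now on, $n$ is large and
$$x=n^{1/k}.$$
The symbol $o(1)$ refers to $n\rightarrow\infty$. The modulus $n$ is
far too large for the norms below $x$ to be equidistributed in $H_n$.
Nevertheless, they do satisfy the analogue of \eqref{eq:clean}.

\begin{lemma}
\label{lem:sieve}
Fix a positive integer $M$. Let $m\mid\gcd(n,M)$ and $b\in H_m$, let
$w\geq q_0$ be at least as large as every prime factor of $m$, and let
$x/\log x\leq Y\leq x$. The number of primes $\pp\nmid n$ such that
$\Np<Y$, $\Np\equiv b \bmod m$, and $\Np$ is $(n,w)$-clean is
$$(1+o(1))\,\frac{V(n,w)}{\#H_m}\cdot\frac{Y}{\log x},$$
uniformly in $m$, $b$, $w$, and $Y$.
\end{lemma}

\begin{proof}
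Since $V(n,w)\geq V(n)$, it follows from \eqref{eq:V} that an error of
$O(Y/(\log x)^2)$ is negligible. In particular, we may ignore the
$O(\log x)$ primes $\pp$ dividing $n$.

Put $z=(\log x)^4$, and let $\calQ$ be the set of primes $q\mid n$ with
$w<q\leq z$. Let $\calA$ be the set of primes $\pp$ with $\Np<Y$ and
$\Np\equiv b \bmod m$, and let $\calA_q$ consist of those whose norm is
a unit of order at most $k$ modulo $q$. Fix a large $u$. For
$d\leq z^u$, the set $\calA_d$ is defined by
$\prod_{q\mid d}\nu(q)\leq d$ residue classes modulo $md$, and
$md\leq(\log Y)^{5u}$ once $n$ is large. By \eqref{eq:split} and
\eqref{eq:SW},
$$\#\calA_d=g(d)\,\frac{\Li(Y)}{\#H_m}
+O_u\Bigl(\frac{d\,Y}{(\log x)^{8u+2}}\Bigr).$$
The sum of these errors over $d\leq z^u$ is $O_u(Y/(\log x)^2)$. By
\eqref{eq:FL}, the number of elements of $\calA$ lying in no $\calA_q$
with $q\in\calQ$ is therefore
$$\bigl(1+O(e^{-u})\bigr)\frac{\Li(Y)}{\#H_m}
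\prod_{q\in\calQ}(1-g(q))+O_u\Bigl(\frac{Y}{(\log x)^2}\Bigr).$$

It remains to account for the primes $q\mid n$ with $q>\max\{w,z\}$.
There are $O(\log x)$ of them. At most $[K:\QQ]$ prime ideals have any
given norm, so each such $q$ excludes $O(Y/z)$ elements of $\calA$. In
total they exclude $O(Y/(\log x)^3)$ elements. They also change the
product over $\calQ$ into $V(n,w)$, which alters it by a factor
$1+O((\log x)^{-3})$. Finally, $\Li(Y)\sim Y/\log x$. The lemma follows
on letting first $n$ and then $u$ tend to infinity.
\end{proof}

Write $p_n(r)$ for the proportion of $a\in H_n$ with $R_n(a)=r$, so
that $E(n)=\sum_r p_n(r)r^{-1/k}$. Write $\pi_n(Y,r)$ for the number of
primes $\pp\nmid n$ with $\Np<Y$ and $R_n(\Np)=r$.

\begin{lemma}
\label{lem:dist}
The quantities $p_n(r)$ and $\pi_n(Y,r)$ have the following properties.
\begin{list}{\rm \alph{bean}.}{\usecounter{bean}}
\item Uniformly for $R\geq 1$ and $x/\log x\leq Y\leq x$,
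\begin{align*}
\sum_{r\leq R}p_n(r)&\ll(\log 2R)^k\,V(n),\\
\sum_{r\leq R}\pi_n(Y,r)&\ll(\log 2R)^k\,V(n)\,\frac{Y}{\log x}.
\end{align*}
\item For each fixed $r\geq 1$ and fixed $0<\eta\leq 1$,
$$\pi_n(\eta x,r)=(1+o(1))\,p_n(r)\,\frac{\eta x}{\log x}.$$
\item For each $r\geq 1$ there are an integer $M_r\geq 1$ and a real
number $\beta_r\geq 0$ such that $p_n(r)=\beta_rV(n)$ whenever
$M_r\mid n$.
\item There is an integer $r_0$, independent of $n$, such that
$\sum_{r\leq r_0}p_n(r)\gg V(n)$.
\end{list}
\end{lemma}

\begin{proof}
If $a$ has order at most $k$ modulo a prime $q\mid n$, then
$R_n(a)\geq q$. Hence $R_n(a)\leq R$ implies that $a$ is $(n,w)$-clean
for $w=\max\{q_0,R\}$. Part~(a) now follows from \eqref{eq:clean} and
Lemma~\ref{lem:sieve}, both with $m=1$, and from \eqref{eq:V}.

For parts (b) and (c), put $w=\max\{q_0,r\}$, $M_r=(w!)^r$, and
$m=\gcd(n,M_r)$. We claim that
\begin{equation}
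\label{eq:claim}
R_n(a)=r\quad\Longleftrightarrow\quad
R_m(a)=r\text{ and $a$ is $(n,w)$-clean.}
\end{equation}
Both sides fail if $a$ is not clean, so assume that it is. Then for
$j\leq k$, the number $\gcd(n,a^j-1)$ has no prime factor above $w$. If
it equals $\gcd(m,a^j-1)$ for every $j\leq k$, then $R_n(a)=R_m(a)$. If
the two differ for some $j$, then both are divisible by the full power
of some prime $q\leq w$ in $M_r$. That power is at least $q^r>r$, and
so $R_n(a)$ and $R_m(a)$ both exceed $r$. This proves \eqref{eq:claim}.

By \eqref{eq:claim} and \eqref{eq:clean}, we have
$p_n(r)=p_m(r)V(n,w)$. Summing Lemma~\ref{lem:sieve} over the classes
$b\in H_m$ with $R_m(b)=r$ gives part~(b). If $M_r\mid n$, then
$m=M_r$, and we obtain part~(c) with
$$\beta_r=p_{M_r}(r)\prod_{q_0<q\leq w}(1-g(q))^{-1}.$$

For part~(d), fix a prime of $K$ whose norm $Q$ is prime to $q_0!$, and
put $r_0=\prod_{j\leq k}(Q^j-1)$. Choose $e$ with $2^e>r_0$, and let
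$M=\prod_{q\leq q_0}q^e$ and $m=\gcd(n,M)$. Suppose that $a\in H_n$ is
$(n,q_0)$-clean and that $a\equiv Q \bmod m$. For $j\leq k$, we have
$\gcd(m,a^j-1)=\gcd(m,Q^j-1)$, and this number is divisible by no
$q^e$. As in the proof of \eqref{eq:claim}, it therefore equals
$\gcd(n,a^j-1)$. Hence $R_n(a)$ divides $r_0$. By \eqref{eq:clean},
such residues $a$ make up a proportion at least $V(n)/M$ of $H_n$.
\end{proof}

Applying Lemma~\ref{lem:dist}.a to the ranges $U<r^{1/k}\leq 2U$, for
$U=T,2T,4T,\ldots$, we find that for all $T\geq 1$,
\begin{equation}
\label{eq:tail}
\sum_{r>T^k}p_n(r)\,r^{-1/k}\ll\frac{(\log 2T)^k}{T}\,V(n).
\end{equation}
Combining this with parts (a) and (d) gives
\begin{equation}
\label{eq:EV}
V(n)\ll E(n)\ll V(n).
\end{equation}
We can now find the minimal order of $E(n)$.

\begin{lemma}
\label{lem:minimal}
There is a constant $\kappa=\kappa(K,k)>0$ such that:
\begin{list}{\rm \alph{bean}.}{\usecounter{bean}}
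\item $E(n)\geq(\kappa+o(1))(\log\log n)^{-k}$ as $n\rightarrow\infty$.
\item As the real number $Z$ tends to infinity, there are integers
$n\sim Z$ with $E(n)\leq(\kappa+o(1))(\log\log n)^{-k}$.
\end{list}
\end{lemma}

\begin{proof}
Let $n$ run through a sequence whose terms are eventually divisible by
each fixed positive integer. By Lemma~\ref{lem:dist}.c and
\eqref{eq:tail},
\begin{equation}
\label{eq:beta}
\frac{E(n)}{V(n)}\longrightarrow\beta:=\sum_{r\geq 1}\beta_r\,r^{-1/k}.
\end{equation}
By \eqref{eq:EV}, we have $0<\beta<\infty$. Put $\kappa=\beta C_0$,
with $C_0$ as in \eqref{eq:mertens}.

For part~(a), let $n'=n\cdot\lfloor\log n\rfloor!$. Since $H_{n'}$ maps
onto $H_n$ and $R_{n'}(a)\geq R_n(a)$, we have $E(n)\geq E(n')$.
Moreover, by \eqref{eq:beta}, \eqref{eq:mertens}, and \eqref{eq:V},
$$E(n')\sim\beta\,V(n')
=\beta\,V(n,\log n)\prod_{q_0<q\leq\log n}(1-g(q))
\sim\frac{\kappa}{(\log\log n)^k}.$$

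For part~(b), put $y=\lfloor\log Z/(2\log\log Z)\rfloor$, so that
$y!\leq\sqrt{Z}$. Let $n$ be the largest multiple of $y!$ not exceeding
$Z$. Then $n\sim Z$ and $\log y\sim\log\log n$. By \eqref{eq:beta} and
\eqref{eq:mertens},
$$E(n)\sim\beta\,V(n)\leq\beta\prod_{q_0<q\leq y}(1-g(q))
\sim\frac{\kappa}{(\log\log n)^k}. \qedhere$$
\end{proof}

\section{Proofs}
\label{sect:pfs}

In view of Section~\ref{sect:cycles}, the primes that obstruct the
period $n$ are essentially those counted by
$$\Phi(n,Y)=\#\{\pp\nmid n:\ \Np\cdot R_n(\Np)^{1/k}<Y\}$$
with $Y=x$. We begin by evaluating this count.

\begin{prop}
\label{prop:count}
For each fixed $0<\theta\leq 1$,
$$\Phi(n,\theta x)\sim\theta\,E(n)\,\frac{x}{\log x}
\qquad\text{as } n\rightarrow\infty.$$
\end{prop}

\begin{proof}
We have $\Phi(n,\theta x)=\sum_{r\geq 1}\pi_n(\theta xr^{-1/k},r)$. Fix
$T\geq 1$. By Lemma~\ref{lem:dist}.b, the terms with $r\leq T^k$
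contribute
$$(1+o(1))\,\frac{\theta x}{\log x}\sum_{r\leq T^k}p_n(r)\,r^{-1/k}.$$

Group the other terms into the ranges $U<r^{1/k}\leq 2U$, where
$U=T,2T,4T,\ldots$. The primes counted in such a range have norm less
than $x/U$. If $U\leq\log x$, then by Lemma~\ref{lem:dist}.a their
number is
$$\ll\frac{(\log 2U)^k}{U}\,V(n)\,\frac{x}{\log x}.$$
The ranges with $U>\log x$ involve only primes of norm less than
$x/\log x$. There are $O(x/(\log x)^2)$ of these in all, which is
$o(V(n)x/\log x)$ by \eqref{eq:V}.

Adding these estimates and using \eqref{eq:tail} and \eqref{eq:EV}, we
obtain
$$\Phi(n,\theta x)=
\Bigl(\theta+O\Bigl(\frac{(\log 2T)^k}{T}\Bigr)+o(1)\Bigr)
E(n)\,\frac{x}{\log x},$$
where the implied constant is independent of $T$. Since $T$ may be
taken arbitrarily large, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $f$ have a point of period $n$ in $\PP^k(K)$, and fix $0<\theta<1$.
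Let $\pp$ be a prime counted by $\Phi(n,\theta x)$ whose norm $P$ is at
least $\theta/(1-\theta)$. Then $P+1\leq P/\theta$, and hence
$(P+1)^kR_n(P)<n$. By Lemma~\ref{lem:necessary}, $f$ has bad reduction
at $\pp$. Therefore
$$\sigma(n)\geq\Phi(n,\theta x)-O_{\theta}(1).$$
The quantity $E(n)x/\log x=E(n)\,k\,n^{1/k}/\log n$ grows faster than
$\sqrt{x}$, by \eqref{eq:V} and \eqref{eq:EV}. The lower bound for
$\sigma(n)$ thus follows from Proposition~\ref{prop:count} on letting
$\theta$ tend to~$1$.

Now let $k\geq 2$. Let $S$ consist of the primes counted by
$\Phi(n,x)$, together with the primes dividing $n$. Every prime outside
$S$ satisfies the hypotheses of Lemma~\ref{lem:local}. By
Lemma~\ref{lem:patch}, there is an $n$-cycle in $\ints_S^k$, and so
\eqref{eq:poly} gives
$$\sigma(n)\leq\Phi(n,x)+O(\log n).$$
Proposition~\ref{prop:count} with $\theta=1$ completes the proof.
\end{proof}

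Theorems A and B follow by inverting these estimates.

\begin{proof}[Proof of Theorem A]
With $\kappa$ as in Lemma~\ref{lem:minimal}, put
$$G(Z)=\frac{k\kappa\,Z^{1/k}}{\log Z\,(\log\log Z)^k},
\qquad
Z_s=\kappa^{-k}(s\log s)^k(\log\log s)^{k^2}.$$
The function $G$ is increasing for large $Z$, and a direct computation
shows that $G(\lambda Z_s)\sim\lambda^{1/k}s$ for each fixed
$\lambda>0$.

Fix $0<\epsilon<1$. By Theorem~C and Lemma~\ref{lem:minimal}.a, we have
$\sigma(n)\geq(1+o(1))G(n)$. For large $s$, it follows that
$\sigma(n)>s$ for every $n\geq(1+\epsilon)Z_s$. Hence
\begin{equation}
\label{eq:upper}
B(s)\leq(1+\epsilon)Z_s .
\end{equation}
This part of the argument is also valid for $k=1$.

On the other hand, since $k\geq 2$, Theorem~C and
Lemma~\ref{lem:minimal}.b provide integers $n\sim(1-\epsilon)Z_s$ with
$$\sigma(n)\leq(1+o(1))\,G(n)\sim(1-\epsilon)^{1/k}s.$$
For large $s$ we then have $\sigma(n)\leq s$, and so $B(s)\geq n$. As
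$\epsilon$ was arbitrary, $B(s)\sim Z_s$. This is the theorem, with
$c=\kappa^{-k}$.
\end{proof}

The examples in this proof are cycles in $\ints_S^k$, and the upper
bound applies to all such cycles by \eqref{eq:poly}. This justifies the
statement about polynomial maps made after Theorem~A.

\begin{remark}
\label{rem:const}
If $K=\QQ$ and $k=2$, then $R_n(a)=\gcd(n,a^2-1)$, and $E$ is
multiplicative. The limit $e_q$ of $E(q^j)$ as $j\rightarrow\infty$ is
the mean of $|a^2-1|_q^{1/2}$ over $a\in\ZZ_q^{\times}$. Explicitly,
$$e_2=\frac{1}{2(2^{3/2}-1)},
\qquad
e_q=\frac{q-3}{q-1}+\frac{2}{q^{3/2}-1}\quad\text{for odd } q.$$
Here $\kappa$ is the limit of $(\log y)^2\prod_{q\leq y}e_q$. Writing
$\gamma$ for Euler's constant, we deduce from Mertens' theorem that
$$c(\QQ,2)=e^{4\gamma}\prod_q\Bigl(1-\frac1q\Bigr)^4e_q^{-2}.$$
\end{remark}

\begin{remark}
The longest cycles are not obtained by making the first $s$ primes bad.
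Indeed, by parts (b) and (d) of Lemma~\ref{lem:dist}, for large $n$
there is a prime $\pp\nmid n$ with $R_n(\Np)\leq r_0$ and
$x/(4r_0)\leq\Np<x/(2r_0)$. By Lemma~\ref{lem:necessary}, this prime is
bad for every map with a point of period $n$ in $\PP^k(K)$. If all the
bad primes are among the $s$ primes of least norm, it follows that
$n\ll(s\log s)^k$. The extra factor in Theorem~A comes from using only
those primes whose norms $P$ make $P-1,\ldots,P^k-1$ nearly coprime
to~$n$.
\end{remark}

\begin{proof}[Proof of Theorem B]
The upper bound is \eqref{eq:upper} with $k=1$. For the lower bound,
let $S$ be the set of primes of $K$ lying above rational primes less
than $n$. The differences of the points $1,\ldots,n$ are units of
$\ints_S$, so by Lagrange interpolation these points form an $n$-cycle
in $\ints_S$. By \eqref{eq:poly} and Chebyshev's estimate,
$\sigma(n)\leq\#S\ll n/\log n$. Hence $B(s)\gg s\log s$.
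\end{proof}

\begin{remark}
When $k=1$, we have $g(q)=1/(q-1)$, so \eqref{eq:EV} shows that $E(n)$
has the same order of magnitude as $\varphi(n)/n$. Our results
therefore give
$$\frac{\varphi(n)}{\log n}\ll\sigma(n)\ll\frac{n}{\log n}$$
for large $n$. The gap in Theorem~B is thus due entirely to periods for
which $\varphi(n)/n$ is small. Lemma~\ref{lem:patch} cannot be used to
close it, because its proof needs a second coordinate to separate the
points at the primes where the first coordinates collide. We do not
know which of the two bounds in Theorem~B, if either, gives the true
order of $B(s)$.
\end{remark}

\end{document}
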